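\documentclass[11pt, reqno]{amsart}

\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Db}{\mathrm{D^b}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rK}{\mathrm{K}}
\newcommand{\rE}{\mathrm{E}}
\newcommand{\rF}{\mathrm{F}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\Zp}{\mathbf{Z}_{(p)}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\hA}{\widehat{A}}
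\newcommand{\ev}{\mathrm{even}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tors}{Tors}

\begin{document}

\title{Torsion in the cohomology of Fourier--Mukai partners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the singular cohomology of smooth complex projective varieties with equivalent derived categories.
The sum of the rational Betti numbers is a derived invariant.
We show that this fails over every finite field: for each prime $p$ and each $d \ge 3p-1$, there are derived equivalent varieties of dimension $d$ whose total mod $p$ Betti numbers differ.
The order of the $p$-primary torsion in integral cohomology is not a derived invariant either.

We also prove that the first quantity is a derived invariant in dimension at most $p$, and the second in dimension at most $p+1$.
So the dimension in which invariance first fails grows linearly with $p$.
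\end{abstract}

\maketitle

\section{Introduction}

This paper asks how much of the torsion in the cohomology of a smooth complex projective variety is determined by its derived category.

\subsection{Background}

Smooth projective varieties $X$ and $Y$ are \emph{Fourier--Mukai partners} if $\Db(X) \simeq \Db(Y)$.
Conjectures of Kontsevich and Orlov predict that partners have the same Hodge numbers and the same rational Chow motive \cite{orlov}.
Both are open; see \cite{popa-schnell,abuaf} for results on Hodge numbers.
If the grading is forgotten, however, rational cohomology is invariant in every dimension.
Indeed, the Mukai vector of the kernel of an equivalence induces an isomorphism $\rH^\bullet(X,\bQ) \cong \rH^\bullet(Y,\bQ)$ of total cohomology groups \cite[Proposition~5.33]{huybrechts}.

The Mukai vector has denominators, and the individual integral cohomology groups are not invariant.
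Schnell \cite{schnell} showed that Calabi--Yau threefold partners can have different $\rH_1(-,\bZ)$, and Addington \cite{addington} showed that they can have different Brauer groups.
In these examples the torsion only changes its degree: as Addington proves, the product of the orders of the two groups is a derived invariant of Calabi--Yau threefolds.

It is thus natural to forget the grading with integral and finite coefficients too.
For a prime $p$ we set
\begin{equation*}
b_{(p)}(X) = \sum_i \dim \rH^i(X,\bF_p)
\qquad \text{and} \qquad
t_p(X) = \prod_i \bigl| \Tors \rH^i(X,\Zp) \bigr| .
\end{equation*}

\begin{question}
\label{question}
Are $b_{(p)}$ and $t_p$ derived invariants?
\end{question}

Topological K-theory is a derived invariant, but it can see less torsion than cohomology does.
For instance, the fourfolds of Lin, Zhang, and Zhang \cite{lzz} have full exceptional collections and torsion in $\rH^3$.
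Treumann \cite{treumann} studied a related discrepancy between K-theory and cohomology for mirror pairs of flat manifolds.
These examples are not pairs of Fourier--Mukai partners, and to our knowledge Question~\ref{question} has remained unanswered for every prime.

\subsection{Main results}

Our first result answers both parts of the question negatively, for all primes.

\begin{theorem}
\label{theorem-intro-examples}
Let $p$ be a prime and let $d \ge 3p-1$.
There are Fourier--Mukai partners $X$ and $Y$ of dimension $d$ such that
\begin{equation*}
b_{(p)}(X) > b_{(p)}(Y).
\end{equation*}
If $p$ is odd or $d \ge 6$, they also satisfy $t_p(X) > t_p(Y)$.
\end{theorem}

In particular, there are derived equivalent fivefolds whose total integral cohomology groups are not isomorphic.
The varieties are explicit, see Theorem~\ref{theorem-examples}.
They are dual abelian schemes over a Godeaux--Serre variety, with fibers built from the root and weight lattices of type $\mathrm{A}_{2p-1}$.

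Our second result shows that the bound on $d$ is optimal up to a factor of three.

\begin{theorem}
\label{theorem-intro-small}
Let $X$ and $Y$ be Fourier--Mukai partners of dimension $d$.
\begin{enumerate}
\item If $d \le p$, then $\rH^\bullet(X,\Zp) \cong \rH^\bullet(Y,\Zp)$ as ungraded groups, and so $b_{(p)}(X) = b_{(p)}(Y)$.
\item If $d \le p+1$, then $t_p(X) = t_p(Y)$.
\end{enumerate}
\end{theorem}

Its proof extends the K-theoretic argument of \cite{addington}.
Taking products in Theorem~\ref{theorem-intro-examples}, we see that $b_{(p)}$ is not even invariant up to a bounded factor.

\begin{corollary}
\label{corollary-intro}
For every prime $p$ and every $N$, there are Fourier--Mukai partners $X_0, \dots, X_N$ with pairwise different $b_{(p)}$ and with $b_{(p)}(X_N) \ge c^N b_{(p)}(X_0)$, where $c > 1$ depends only on $p$.
\end{corollary}

Theorem~\ref{theorem-intro-examples} also rules out the weakest form of Orlov's conjecture with finite coefficients.
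An invertible correspondence with coefficients in $\bF_p$, even one of mixed degree, preserves $b_{(p)}$.
So the mod $p$ Chow motives of our partners remain non-isomorphic after the Tate twist is trivialized.

\subsection{The method}

Dual abelian schemes are derived equivalent by a theorem of Mukai \cite{mukai}.
Duality of abelian fibrations is also behind the examples of Schnell \cite{schnell}, and those of Addington and Bragg \cite{addington-bragg} on Hodge numbers in characteristic $3$.
The Leray spectral sequences of two dual abelian schemes have the same $\rE_2$-page, with the rows in reverse order.
The point of this paper is that one of the two can degenerate while the other does not.
We prove degeneration using a Koszul complex, and we detect its failure by counting fixed points of $\bZ/p \times \bZ/p$.

Spectral sequences of this kind have a long history in the cohomology of crystallographic groups.
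Their second differential was described by Charlap and Vasquez \cite{charlap-vasquez}, degeneration for holonomy of prime order is proved in \cite{agpp}, and non-degenerate examples with cyclic holonomy appear in \cite{langer-luck}.
The use of multiplication by an integer to separate rows is Lieberman's trick, see \cite{deligne}.

\subsection{Further directions}

Our results say nothing about the conjectures of Kontsevich and Orlov with rational coefficients: the varieties $X$ and $Y$ have isomorphic rational Hodge structures (Remark~\ref{remark-hodge}).
We also leave three questions about torsion open.
First, both $X$ and $Y$ have $p$-torsion, and we do not know whether a variety with torsion-free cohomology can have a partner with torsion.
Second, our examples are not simply connected.
Third, there is a gap between the dimensions in Theorems~\ref{theorem-intro-examples} and~\ref{theorem-intro-small}; for $b_{(2)}$ it consists of dimensions $3$ and $4$.

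\subsection{Organization of the paper}

In \S\ref{section-small} we prove Theorem~\ref{theorem-intro-small}.
The later sections do not depend on it.
In \S\ref{section-tori} we determine the equivariant cochain complexes of two mutually dual real tori.
In \S\ref{section-schemes} we construct the partners and prove Theorem~\ref{theorem-intro-examples} and Corollary~\ref{corollary-intro}.

\subsection{Notation and conventions}

Varieties are smooth, connected, and projective over the complex numbers, and carry the classical topology.
Equivalences of derived categories are exact and linear over the complex numbers.
We fix a prime $p$ and write $k = \bF_p$.
We denote by $\Zp$ the localization of $\bZ$ at $p$, and by $\Tors$ the torsion subgroup.
The letter $R$ stands for one of the rings $\bZ$, $\Zp$, $k$.

\section{Partners of small dimension}
\label{section-small}

The goal of this section is Theorem~\ref{theorem-intro-small}.
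We show that in small dimensions the torsion in cohomology can be read off from K-theory.

\subsection{Topological K-theory}

Let $\rK^i(X)$ be the complex topological K-theory of $X$, localized at $p$.
We use the following standard facts.

First, Fourier--Mukai partners have the same dimension, and the kernel of an equivalence induces isomorphisms $\rK^i(X) \cong \rK^i(Y)$ for $i = 0,1$, see \cite[\S2.1]{addington-thomas} and \cite{addington}.

Second, the Atiyah--Hirzebruch spectral sequence \cite{atiyah-hirzebruch} converges from $\rH^\bullet(X,\Zp)$ to $\rK^\bullet(X)$, and its differentials have torsion images.
We write $\rF^\bullet$ for the resulting filtration.

Third, $p$-local K-theory is a sum of $p-1$ even shifts of a theory whose coefficients lie in degrees divisible by $2p-2$ \cite[Lecture~4]{adams}.
Hence $d_r = 0$ unless $r \equiv 1 \pmod{2p-2}$, and there is a decomposition of filtered groups
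\begin{equation}
\label{eq:adams}
\rK^0(X) = \bigoplus_{c \in \bZ/(p-1)} \rK_c,
\end{equation}
where the graded pieces of $\rK_c$ lie in degrees $2i$ with $i \equiv c \pmod{p-1}$.

\begin{lemma}
\label{lemma-K}
Let $X$ be a variety of dimension $d$.
If $d \le p+1$, then $\Tors \rK^0(X)$ and $\Tors \rH^{\ev}(X,\Zp)$ have the same order.
If $d \le p$, then $\rK^0(X) \cong \rH^{\ev}(X,\Zp)$.
\end{lemma}

\begin{proof}
Assume $d \le p+1$.
Classes of degree at most $2$ are permanent cycles, as they come from a point, a circle, or an infinite complex projective space.
A differential starting in degree at least $3$ ends in degree at least $2p+2 \ge 2d$, where there is no torsion.
So the spectral sequence degenerates, and the graded pieces of $\rK^0(X)$ are the groups $\rH^{2i}(X,\Zp)$.

The last step $\rF^{2d}$ is generated by the class $[\cO_x]$ of a point.
The pushforward to a point, $\chi \colon \rK^0(X) \to \Zp$, takes this class to $1$, so $\rF^{2d}$ is a direct summand.

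For the first claim it suffices to lift every torsion class $u \in \rH^{2i}(X,\Zp)$, $0 < i < d$, to a torsion element of $\rF^{2i}$.
If $i = 1$, then $u = \mathrm{c}_1(L)$ for a topological line bundle $L$ of finite order, and $[L]-1$ is torsion because its Chern character vanishes.
If $i \ge 2$, choose a lift $\xi$ in the appropriate summand of \eqref{eq:adams}.
A nonzero multiple of $\xi$ lies in $\rF^{2i+2p-2} \subset \rF^{2d}$.
Therefore $\xi - \chi(\xi)[\cO_x]$ is a torsion lift of $u$.

If $d \le p$, each $\rK_c$ has at most one graded piece in the degrees $2, \dots, 2d-2$.
The piece of degree $0$ is a free quotient and the piece of degree $2d$ is split off by $\chi$.
So all extensions split.
\end{proof}

\subsection{Proof of the theorem}

\begin{proof}[Proof of Theorem~\textup{\ref{theorem-intro-small}}]
Poincar\'e duality and universal coefficients give
\begin{equation*}
\Tors \rH^i(X,\Zp) \cong \Tors \rH^{2d+1-i}(X,\Zp).
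\end{equation*}
So the torsion subgroup of $\rH^\bullet(X,\Zp)$ consists of two copies of $\Tors \rH^{\ev}(X,\Zp)$.
The rank of $\rH^\bullet(X,\Zp)$ is that of $\rK^0(X) \oplus \rK^1(X)$.
Both assertions now follow from Lemma~\ref{lemma-K} and the derived invariance of K-theory.
\end{proof}

\section{Root tori and their duals}
\label{section-tori}

Here we study a real torus with an action of $\bZ/p \times \bZ/p$, together with its dual.
The two tori have the same total cohomology as representations.
We show that the cochain complex of the first is the sum of its cohomology groups, while that of the second is not.

\subsection{Equivariant cochains}

Let $G$ be a finite group.
For a compact $G$-manifold $F$, we regard the singular cochain complex $\rC(F,R)$ as an object of the derived category of $R[G]$-modules.

\begin{definition}
The $G$-manifold $F$ is \emph{split over $R$} if in this category
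\begin{equation*}
\rC(F,R) \cong \bigoplus_j \rH^j(F,R)[-j].
\end{equation*}
\end{definition}

Let $Z$ be a free $G$-CW complex and $B = Z/G$.
For a complex $C$ of $R[G]$-modules with bounded cohomology, set $\rH^\bullet(B,C) = \Ext^\bullet_{R[G]}(\rC_\bullet(Z,R),C)$.
There is a spectral sequence
\begin{equation}
\label{eq:ss}
\rE_2^{i,j} = \rH^i(B,\rH^j(C)) \ \Longrightarrow\ \rH^{i+j}(B,C),
\end{equation}
natural in $C$ and in $Z$.
When $Z$ is contractible we write $\rH^\bullet(G,C)$ for the abutment.
When $C = \rC(F,R)$ the abutment is $\rH^\bullet((F \times Z)/G,R)$.
In particular, if $F$ is split over $R$, then
\begin{equation}
\label{eq:split}
\rH^\bullet((F \times Z)/G,R) \cong \bigoplus_{i,j} \rH^i(B,\rH^j(F,R)).
\end{equation}

\subsection{The root torus}

Let $I$ be a nonempty finite $G$-set.
Let $P = \bZ^I$, let $\varepsilon \colon P \to \bZ$ be the sum of the coordinates, and set
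\begin{equation*}
\Lambda = \ker(\varepsilon), \qquad
T = \Lambda \otimes \bR/\bZ, \qquad
T^\vee = \Lambda^\vee \otimes \bR/\bZ.
\end{equation*}
Thus $T \subset (\bR/\bZ)^I$ is the kernel of the sum map, and $T^\vee$ is the quotient of $(\bR/\bZ)^I$ by the diagonal circle.

\begin{proposition}
\label{proposition-split}
The $G$-manifolds $T$ and $T \times T$ are split over $R$.
\end{proposition}

\begin{proof}
The invariant decomposition $\bR^I = \Lambda_{\bR} \oplus \bR \cdot (1,\dots,1)$ identifies $\bR^I/\Lambda$ with $T \times \bR$.
So we may compute the chains of $T$ on $\bR^I/\Lambda$.

Decompose $\bR^I$ into unit cubes and their faces.
Its cellular chain complex is the Koszul complex $\wedge^\bullet P \otimes \bZ[t_i^{\pm 1}]_{i \in I}$ of the elements $t_i - 1$.
The lattice $\Lambda$ permutes the cells freely, and dividing by it identifies all the $t_i$ with one variable $t$.
Hence the cellular chain complex of $\bR^I/\Lambda$ is
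\begin{equation}
\label{eq:koszul}
\wedge^\bullet P \otimes \bZ[t^{\pm 1}],
\qquad
\partial = \iota_\varepsilon \otimes (t-1),
\end{equation}
where $\iota_\varepsilon$ is contraction with $\varepsilon$.
The group $G$ acts naturally on $\wedge^\bullet P$ and fixes $t$.
Since $G$ preserves the filtration by skeleta, \eqref{eq:koszul} is isomorphic to the singular chain complex in the derived category of $\bZ[G]$-modules.

As $\varepsilon$ is surjective, the complex $(\wedge^\bullet P, \iota_\varepsilon)$ is exact, and its cycles in degree $j$ are $\wedge^j \Lambda$.
As $t-1$ is not a zero divisor, the cycles and boundaries of \eqref{eq:koszul} in degree $j$ are
\begin{equation*}
\wedge^j \Lambda \otimes \bZ[t^{\pm 1}]
\qquad \text{and} \qquad
\wedge^j \Lambda \otimes (t-1)\bZ[t^{\pm 1}].
\end{equation*}
So the subcomplex $\wedge^\bullet \Lambda \otimes 1$ is $G$-invariant, has zero differential, and is quasi-isomorphic to \eqref{eq:koszul}.
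Its terms are free abelian groups.
Applying the K\"unneth formula and dualizing with values in $R$ gives the result.
\end{proof}

\subsection{The dual torus}
\label{subsection-dual}

From now on, we take
\begin{equation*}
G = \bZ/p \times \bZ/p,
\qquad
I = I_1 \sqcup I_2,
\qquad
|I_1| = |I_2| = p,
\end{equation*}
where the $i$-th generator $g_i$ permutes $I_i$ cyclically and fixes the other subset pointwise.
The tori $T$ and $T^\vee$ have dimension
\begin{equation*}
m = 2p-1.
\end{equation*}
A $p$-group acts trivially on any one-dimensional $k$-vector space.
So wedge product gives isomorphisms of $k[G]$-modules
\begin{equation}
\label{eq:rows}
\rH^j(T,k) = \wedge^j (\Lambda^\vee/p) \cong \wedge^{m-j}(\Lambda/p) = \rH^{m-j}(T^\vee,k).
\end{equation}
The fixed loci, on the other hand, distinguish the two tori.

\begin{lemma}
\label{lemma-fixed}
The fixed locus $T^G$ is a disjoint union of $p$ circles, and $(T^\vee)^G$ is a single circle.
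\end{lemma}

\begin{proof}
A $G$-fixed point of $(\bR/\bZ)^I$ has constant coordinates $x_1$ on $I_1$ and $x_2$ on $I_2$.
It lies in $T$ if and only if $p(x_1+x_2) = 0$.
This gives $p$ circles.

Suppose $x \in (\bR/\bZ)^I$ represents a fixed point of $T^\vee$.
Then $g_1x - x$ lies on the diagonal circle and has vanishing coordinates on $I_2$, so $g_1x = x$.
Likewise $g_2x = x$.
Thus $(T^\vee)^G$ is the quotient of $(\bR/\bZ)^2$ by its diagonal.
\end{proof}

To ease notation, write $H^j = \rH^j(T^\vee,k)$.

\begin{lemma}
\label{lemma-blocks}
In the derived category of $k[G]$-modules there is a decomposition
\begin{equation*}
\rC(T^\vee,k) \cong k \oplus k[-m] \oplus K_1 \oplus \dots \oplus K_{p-1},
\end{equation*}
where $K_j$ has cohomology $H^j$ in degree $j$, cohomology $H^{j+p-1}$ in degree $j+p-1$, and no other cohomology.
\end{lemma}

\begin{proof}
Let $C = \rC(T^\vee,k)$.
Restriction to the origin splits the canonical morphism $H^0 \to C$.
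Collapsing the complement of a small invariant ball around the origin gives a morphism $k[-m] \to C$ that splits the canonical morphism $C \to H^m[-m]$.
Hence $C \cong k \oplus k[-m] \oplus C'$, where $C'$ is the truncation of $C$ to the degrees $1, \dots, 2p-2$.

Let $\ell$ be an integer generating $k^\times$.
Multiplication by $\ell$ on $T^\vee$ commutes with $G$, so it induces an endomorphism $\varphi$ of $C'$, which acts on $H^j$ by $\ell^j$.
The endomorphism $\varphi^{p-1} - 1$ vanishes on cohomology, so it is nilpotent.
Idempotents split in the derived category, and therefore $C'$ is the sum of the generalized eigenspaces of $\varphi$.
The one with eigenvalue $\ell^j$, for $1 \le j \le p-1$, is the required $K_j$.
\end{proof}

The object $K_j$ fits into a distinguished triangle
\begin{equation}
\label{eq:triangle}
H^j[-j] \to K_j \to H^{j+p-1}[-j-p+1] \xrightarrow{\ \kappa_j\ } H^j[-j+1],
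\end{equation}
which defines a class $\kappa_j \in \Ext^p_{k[G]}(H^{j+p-1},H^j)$.

Let $S \subset \rH^\bullet(G,k)$ be the subalgebra generated by $\rH^1(G,k)$ if $p = 2$, and by the Bocksteins of $\rH^1(G,k)$ if $p$ is odd.
It is a central polynomial subalgebra in two variables.
Let $L$ be its fraction field.
The localization theorem \cite[Theorem~4.2]{quillen} says that for a compact $G$-manifold $F$, restriction to the fixed locus induces an isomorphism
\begin{equation}
\label{eq:localization}
\rH^\bullet(G,\rC(F,k)) \otimes_S L \ \cong\ \rH^\bullet(F^G,k) \otimes_k \bigl(\rH^\bullet(G,k) \otimes_S L\bigr).
\end{equation}

\begin{proposition}
\label{proposition-kappa}
There is an index $j$ such that $s\kappa_j \ne 0$ for all nonzero $s \in S$.
\end{proposition}

\begin{proof}
For a complex $C$, set $\rho(C) = \dim_L \bigl(\rH^\bullet(G,C) \otimes_S L\bigr)$.
The number $\rho(k)$ is finite and positive.
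By \eqref{eq:localization} and Lemma~\ref{lemma-fixed},
\begin{equation}
\label{eq:ranks}
\rho(\rC(T,k)) = 2p\,\rho(k)
\qquad \text{and} \qquad
\rho(\rC(T^\vee,k)) = 2\rho(k).
\end{equation}

Suppose that each $\kappa_j$ is killed by a nonzero element of $S$.
The connecting maps in the long exact sequence of \eqref{eq:triangle} are given by multiplication by $\kappa_j$, so they vanish after tensoring with $L$.
Thus $\rho(K_j) = \rho(H^j) + \rho(H^{j+p-1})$.
Using Lemma~\ref{lemma-blocks}, then \eqref{eq:rows}, and then Proposition~\ref{proposition-split}, we get
\begin{equation*}
\rho(\rC(T^\vee,k)) = \sum_{j=0}^m \rho(H^j) = \sum_{j=0}^m \rho(\rH^j(T,k)) = \rho(\rC(T,k)).
\end{equation*}
This contradicts \eqref{eq:ranks}.
\end{proof}

\section{Dual abelian schemes}
\label{section-schemes}

We now turn the tori of \S\ref{subsection-dual} into a pair of derived equivalent varieties, keeping the notation $G$, $\Lambda$, and $m$.

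\subsection{Statement of the result}

Fix an elliptic curve $E$ and set
\begin{equation*}
A = \Lambda \otimes E = \ker\bigl(E^{2p} \xrightarrow{\ \Sigma\ } E\bigr).
\end{equation*}
This is an abelian variety of dimension $m$ on which $G$ acts by automorphisms.
Let $\hA$ be its dual, with the contragredient action.
Since $\rH_1(A,\bZ) \cong \Lambda \oplus \Lambda$ and $\rH_1(\hA,\bZ)$ is the dual lattice, we have equivariant diffeomorphisms
\begin{equation}
\label{eq:real}
A \cong T \times T
\qquad \text{and} \qquad
\hA \cong T^\vee \times T^\vee.
\end{equation}

By a construction of Serre \cite[Proposition~15]{serre}, for every $n \ge 2$ there are a representation $W$ of $G$ and a smooth invariant complete intersection $Z \subset \bP(W)$ of dimension $n$ on which $G$ acts freely.
Fix such a $Z$, and define
\begin{equation*}
B = Z/G, \qquad X = (A \times Z)/G, \qquad Y = (\hA \times Z)/G.
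\end{equation*}
The actions are free, so $X$ and $Y$ are smooth projective varieties of dimension $2p-1+n$.

\begin{theorem}
\label{theorem-examples}
The varieties $X$ and $Y$ are Fourier--Mukai partners.
If $n \ge p$, then $b_{(p)}(X) > b_{(p)}(Y)$.
If $n \ge \max(p,3)$, then $t_p(X) > t_p(Y)$.
\end{theorem}

\subsection{Setup and outline of the proof}

Write $\rE_r(X,R)$ and $\rE_r(Y,R)$ for the total groups of the $r$-th pages of the spectral sequences \eqref{eq:ss} associated with $\rC(A,R)$ and $\rC(\hA,R)$.
We first check that the cohomology of $X$ is all of $\rE_2(Y,R)$.
We then find a class in $\rE_2(Y,k)$ whose differential is one of the classes $\kappa_j$, so that the cohomology of $Y$ is smaller.

\begin{lemma}
\label{lemma-equivalence}
There is an equivalence $\Db(X) \simeq \Db(Y)$.
\end{lemma}

\begin{proof}
The group $G$ acts on $A$ by group automorphisms, so $X \to B$ is an abelian scheme.
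Formation of the dual commutes with the \'etale base change $Z \to B$, so $Y \to B$ is the dual abelian scheme.
The normalized Poincar\'e bundle on $X \times_B Y$ induces an equivalence by \cite[Theorem~1.1]{mukai}.
\end{proof}

\begin{lemma}
\label{lemma-E2}
There are isomorphisms of ungraded $R$-modules
\begin{equation*}
\rH^\bullet(X,R) \cong \rE_2(X,R) \cong \rE_2(Y,R).
\end{equation*}
\end{lemma}

\begin{proof}
The first follows from \eqref{eq:split}, \eqref{eq:real}, and Proposition~\ref{proposition-split}.
For the second, note that $G$ preserves the complex orientation of $A$.
So we have isomorphisms of $G$-modules
\begin{equation*}
\rH^j(\hA,R) \cong \wedge^j \rH_1(A,R) \cong \rH_j(A,R) \cong \rH^{2m-j}(A,R). \qedhere
\end{equation*}
\end{proof}

The only property of the base that we need is the following.

\begin{lemma}
\label{lemma-injective}
For every $G$-module $M$ and every $i \le n$, the map $\rH^i(G,M) \to \rH^i(B,M)$ is injective.
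\end{lemma}

\begin{proof}
The classifying map of the covering $Z \to B$ factors through homotopy quotients:
\begin{equation*}
B \simeq Z_{hG} \to \bP(W)_{hG} \to \mathrm{B}G.
\end{equation*}
The first map is $n$-connected by the Lefschetz hyperplane theorem.
So it induces an injection on cohomology with local coefficients in degrees at most $n$.
The second map has a section, because the abelian group $G$ fixes a point of $\bP(W)$.
\end{proof}

\subsection{A nonzero differential}

Choose $j$ as in Proposition~\ref{proposition-kappa}, and set
\begin{equation*}
\kappa = \kappa_j, \qquad M = H^j, \qquad N = H^{j+p-1}, \qquad N' = H^{p-j}.
\end{equation*}
Since $(j+p-1) + (p-j) = m$, Poincar\'e duality on $T^\vee$ identifies $N'$ with the dual of $N$.
We may therefore regard $\kappa$ as an element of $\rH^p(G, M \otimes N')$.
The identity of $N$ corresponds to an invariant class
\begin{equation*}
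\pi \in N \otimes N' \subset \rH^m(T^\vee \times T^\vee,k) = \rH^m(\hA,k).
\end{equation*}

\begin{proposition}
\label{proposition-differential}
If $n \ge p$, the spectral sequence $\rE_r(Y,k)$ has a nonzero differential.
If $n \ge \max(p,3)$, so does $\rE_r(Y,\Zp)$.
\end{proposition}

\begin{proof}
By \eqref{eq:real}, the K\"unneth formula, and Lemma~\ref{lemma-blocks}, the complex
\begin{equation*}
D = K_j \otimes K_{p-j}
\end{equation*}
is a direct summand of $\rC(\hA,k)$, and $\pi$ lies in its cohomology.
This cohomology is concentrated in the degrees $p$, $p + (p-1) = m$, and $p + 2(p-1)$.
So in the spectral sequence \eqref{eq:ss} of $D$ we have $\rE_2 = \rE_p$, over any base.

The lowest cohomology group of $K_{p-j}$ is $N'$, which gives a morphism
\begin{equation*}
D' = K_j \otimes N'[j-p] \to D.
\end{equation*}
The complex $D'$ has cohomology $M \otimes N'$ in degree $p$ and $N \otimes N'$ in degree $m$.
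The morphism is an isomorphism on cohomology in degree $p$, and the natural inclusion in degree $m$.
By \eqref{eq:triangle}, the differential $d_p$ for $D'$ is, up to sign, multiplication by $\kappa \otimes \mathrm{id}_{N'}$.
Hence in the spectral sequence of $D$ over $\mathrm{B}G$ we have
\begin{equation}
\label{eq:dp}
d_p(a\pi) = \pm a\kappa \in \rH^{i+p}(G, M \otimes N')
\qquad \text{for all } a \in \rH^i(G,k).
\end{equation}
Take $a = 1$ and pull back to $B$.
If $n \ge p$, the pullback of $\kappa$ is nonzero by Proposition~\ref{proposition-kappa} and Lemma~\ref{lemma-injective}.
So $d_p(\pi) \ne 0$ in the spectral sequence of $D$ over $B$, which is a direct summand of $\rE_r(Y,k)$.
This proves the first claim.

Reduction modulo $p$ takes permanent cycles to permanent cycles.
For the second claim it is thus enough to lift to $\rE_2(Y,\Zp)$ some class that supports a nonzero differential in $\rE_r(Y,k)$.
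Orient $T^\vee$, and let
\begin{equation*}
\widetilde\pi \in \rH^{j+p-1}(T^\vee,\Zp) \otimes \rH^{p-j}(T^\vee,\Zp)
\end{equation*}
correspond to the identity under Poincar\'e duality.
It lifts $\pi$, and $g\widetilde\pi = \det(g)\widetilde\pi$, where $\det \colon G \to \{\pm 1\}$ is the determinant of the action on $\Lambda$.
If $p$ is odd, then $\det$ is trivial and $\widetilde\pi$ is the required lift.

If $p = 2$, the generators of $G$ are transpositions, so $\det$ defines a nonzero class $a \in \rH^1(G,k) \subset S$.
The function
\begin{equation*}
g \mapsto \tfrac12 (\widetilde\pi - g\widetilde\pi)
\end{equation*}
is a $1$-cocycle with values in $\rH^m(\hA,\Zp)$, and its class reduces to $a\pi$.
By \eqref{eq:dp} and Proposition~\ref{proposition-kappa}, we have $d_2(a\pi) = a\kappa \ne 0$ in $\rH^3(G, M \otimes N')$.
By Lemma~\ref{lemma-injective} this class stays nonzero on $B$ when $n \ge 3$.
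\end{proof}

\subsection{Proof of the theorem}

\begin{proof}[Proof of Theorem~\textup{\ref{theorem-examples}}]
The varieties are partners by Lemma~\ref{lemma-equivalence}.
If $n \ge p$, then Lemma~\ref{lemma-E2} and Proposition~\ref{proposition-differential} give
\begin{equation*}
b_{(p)}(X) = \dim \rE_2(Y,k) > \dim \rE_\infty(Y,k) = b_{(p)}(Y).
\end{equation*}

Now assume $n \ge \max(p,3)$, and write $\rE_r = \rE_r(Y,\Zp)$.
These are finitely generated $\Zp$-modules.
The algebra $\bQ[G]$ is semisimple, so the spectral sequence degenerates after tensoring with $\bQ$.
Thus every $d_r$ has finite image.
It follows that $\Tors \rE_{r+1} = \Tors(\ker d_r)/\operatorname{im} d_r$, and so
\begin{equation*}
|\Tors \rE_{r+1}| \le |\Tors \rE_r| \,/\, |\operatorname{im} d_r|.
\end{equation*}
By Proposition~\ref{proposition-differential}, some $d_r$ is nonzero.
The torsion subgroup of a finitely filtered module has order at most that of the torsion subgroup of the associated graded module.
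Together with Lemma~\ref{lemma-E2}, this gives
\begin{equation*}
t_p(X) = |\Tors \rE_2| > |\Tors \rE_\infty| \ge t_p(Y). \qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{theorem-intro-examples}} and Corollary~\textup{\ref{corollary-intro}}]
For the theorem, apply Theorem~\ref{theorem-examples} with $n = d-2p+1$.
For the corollary, take $n = p$ and set $X_i = X^i \times Y^{N-i}$.
External products of kernels of equivalences are kernels of equivalences \cite[Exercise~5.20]{huybrechts}, so the $X_i$ are partners.
By the K\"unneth formula, $b_{(p)}(X_i) = c^i\, b_{(p)}(X_0)$ with $c = b_{(p)}(X)/b_{(p)}(Y) > 1$.
\end{proof}

\begin{remark}
\label{remark-hodge}
The inclusion $\Lambda \subset \Lambda^\vee$ induces an equivariant isogeny $A \to \hA$, and hence a finite \'etale morphism $X \to Y$.
Pullback along it identifies the rational Hodge structures of $Y$ and $X$ in every degree.
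So the difference between the cohomology groups of $X$ and $Y$ lies entirely in their torsion.
\end{remark}

\end{document}
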